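\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\EXP}{\operatorname{\textsf{\upshape E}}}
\newcommand{\PR}{\operatorname{\textsf{\upshape P}}}
\newcommand{\inv}{{\rm inv}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\ical}{\mathcal{I}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dem}{\mathfrak{d}}
\newcommand{\supl}{\mathfrak{s}}
\newcommand{\prc}{\mathfrak{p}}
\newcommand{\oL}{\overline{L}}
\newcommand{\uL}{\underline{L}}
\newcommand{\oU}{\overline{U}}
\newcommand{\hg}{\widehat{g}}
\newcommand{\pf}{\noindent {\bf Proof.} }
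\newcommand{\eop}{\mbox{}\hfill$\Box$\medskip}

\begin{document}

\title{Existence and Uniqueness of Competitive Equilibrium
in a Model of Irreversible Capacity Investment with
L\'evy Demand and Heterogeneous Producers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
We study a competitive industry whose producers invest irreversibly
and differ in their productivity, costs and discount rates.
Kardaras, Pavlis and Zervos constructed a Markovian equilibrium for
such an industry when base demand is a geometric Brownian motion and
all elasticities are constant.
We allow for exponential L\'evy demand, general demand curves and
general concave productivity functions.
We obtain an explicit equilibrium, together with a necessary and
sufficient condition for its existence, and we prove that there is no
other, even among strategies that depend on the whole history and on
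extraneous signals.
In the Brownian model, this determines the exact range of discount
rates for which an equilibrium exists.
The uniqueness proof rests on a maximum principle for the lowest
investment trigger in the industry.
We also show that, for a suitable deterministic demand, three
different discount rates can give rise to multiple equilibria.
\end{abstract}

\section{Introduction}

We consider an industry in which many small producers sell the same
perishable good.
Each of them can lower their production costs by installing capital,
which can never be resold.
Demand fluctuates randomly, and the price adjusts so that the market
clears at every instant.
The producers need not have the same capital, productivity or cost of
expansion, and they need not discount the future at the same rate.

This model is due to Kardaras, Pavlis and Zervos~\cite{KPZ25}.
Assuming constant elasticities and a geometric Brownian base demand,
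they solved a three-dimensional Hamilton-Jacobi-Bellman equation and
obtained an equilibrium in which each producer's capital is a function
of the running maximum of the price \cite[Theorem~4.2]{KPZ25}.
Their theorem gives sufficient conditions for existence.
It does not say whether these are necessary, or whether the market has
other equilibria.

The problem of a single producer facing an exogenous shock is well
understood.
Karatzas and Shreve~\cite{KS84} connected monotone control with optimal
stopping, while Bank and Riedel~\cite{BR01} and Bank and
El~Karoui~\cite{BEK04} developed an approach based on first-order
conditions.
For L\'evy shocks, Boyarchenko~\cite{B04}, Riedel and Su~\cite{RS11},
and Ferrari and Salminen~\cite{FS16} expressed the investment boundary
in terms of the shock's running infimum at an exponential time.
More recently, Pavlis~\cite{P26} has studied subsidies for separate
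monopolies with diffusion demand.

Competitive equilibrium under uncertainty was linked to the problem of
a social planner by Lucas and Prescott~\cite{LP71}.
Leahy~\cite{L93} discovered that competitive firms may time irreversible
investment as if their rivals would never invest again, and Baldursson
and Karatzas~\cite{BK97} treated the relation between equilibrium,
planning and such myopic behaviour in a non-Markovian setting.
Novy-Marx~\cite{NM07} solved a model with heterogeneous firms.
Steg~\cite{S12} established existence and uniqueness of open-loop
equilibrium in an oligopoly, with explicit solutions for L\'evy shocks.
The firms in these models share one discount factor.

In the theory of mean-field games with singular controls, Dianetti,
Ferrari, Fischer and Nendel~\cite{DFFN23} obtain equilibria under
strategic complementarity.
He, Tan and Zou~\cite{HTZ23} require an order condition of this type,
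a common noise generated by a countable partition, or a special
structure without common noise.
Amato, Cannerozzi and Ferrari~\cite{ACF26} prove uniqueness for games
that derive from a potential.
These results do not cover the present model, in which the noise is
common, investments are substitutes, and different discount rates
rule out the usual planner's problem.

We strengthen the main theorem of \cite{KPZ25} in three ways.
First, we prove that the equilibrium is unique among all adapted ones,
in any filtration and with no bounds on the discount rates.
Second, we give a necessary and sufficient condition for its existence.
Third, we replace the Brownian motion by an arbitrary L\'evy process
that is not decreasing, and we dispense with constant elasticities.
The form of the equilibrium is the one that
\cite{KPZ25, L93, FS16} would lead one to expect, and we verify it by
standard first-order conditions.
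The main new step is uniqueness, on which all of our necessity
statements depend.
It is not a consequence of concavity and a decreasing demand curve:
Theorem~\ref{thm:multi} shows that it fails for a deterministic step
function in place of the L\'evy process.

To prove uniqueness, we attach to each producer the lowest price at
which they would expand if they were myopic.
We show that nobody invests below this trigger, so competitors cannot
push the price below the lowest trigger in the industry.
A producer whose trigger is close to the lowest one has therefore
little to gain by postponing investment once the price exceeds it.
At a suitably chosen stopping time, this gain is smaller than the
profit forgone by waiting, uniformly over all discount rates.
It follows that the price never exceeds the lowest trigger, and this
identifies the equilibrium.

\section{Production decisions and market clearing}
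\label{sec:model}

We work on a filtered probability space
$\bigl( \Omega, \fcal, (\fcal_t), \PR \bigr)$ that satisfies the usual
conditions and carries an $(\fcal_t)$-L\'evy process $L$.
Thus, $L$ is adapted and c\`adl\`ag, $L_0 = 0$, and $L_{t+s} - L_t$ is
independent of $\fcal_t$ and distributed as $L_s$.
The filtration may be larger than the one generated by $L$.
Base demand is given by
\[
D_t = \exp (x + L_t) ,
\]
where $x \in \bbr$.
For a process $Y$, we write $\overline{Y}_t = \sup_{s \leq t} Y_s$ and
$\underline{Y}_t = \inf_{s \leq t} Y_s$.
We identify indistinguishable processes, and we use ``increasing'' and
``decreasing'' in the weak sense.

The producers are indexed by a $\sigma$-finite measure space
$(I, \ical, \iota)$ with $\iota (I) > 0$.
Producer $i$ starts with capability $c_i$, pays $\lambda_i k_i$ for each
additional unit and discounts at the rate $r_i$.
With capability $c$, their cost of producing at the rate $q$ is
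$\lambda_i f_i (c) \, \chi \bigl( q / (\lambda_i f_i (c)) \bigr)$ per unit
of time.
At the price $p$, consumers buy at the rate $D_t \dem (p)$.

\begin{ass} \label{A1} {\rm
(i) $\PR (L_1 > 0) > 0$.
\smallskip

\noindent (ii)
The functions $i \mapsto c_i, \lambda_i, k_i, r_i$ and
$i \mapsto f_i (c)$, $c > 0$, are strictly positive and
$\ical$-measurable.
Each $f_i$ is $C^1$ on $]0, \infty[$, and $f_i'$ is strictly decreasing
with $\lim_{c \uparrow \infty} f_i' (c) = 0$.
\smallskip

\noindent (iii)
The function $\chi$ is $C^1$ on $[0, \infty[$, $\chi (0) = 0$, and $\chi'$
is an increasing bijection of $[0, \infty[$.
\smallskip

\noindent (iv)
The function $\dem : \mbox{} ]0, \infty[ \mbox{} \rightarrow [0, \infty[$
is continuous, decreasing and not identically zero.
} \end{ass}

Let $\supl$ be the inverse of $\chi'$ and let
$\pi (p) = \int_0^p \supl (y) \, \di y$.
At the price $p$, the best production rate for producer $i$ is
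$\lambda_i f_i (c) \supl (p)$, and it yields the profit rate
$\lambda_i f_i (c) \pi (p)$.
If the producers' capabilities at time $t$ are $C_i (t)$, then the
market clears when
\begin{equation}
D_t \dem (P_t) = S_t \supl (P_t) , \quad \text{where }
S_t = \int_I \lambda_i f_i \bigl( C_i (t) \bigr) \, \iota (\di i) .
\label{S}
\end{equation}
The ratio $\supl / \dem$ is an increasing homeomorphism of
$\{ \dem > 0 \}$ onto $]0, \infty[$.
Denoting by $\prc (u)$ the price at which this ratio equals $e^u$, we
can rewrite (\ref{S}) as
\begin{equation}
P_t = \prc (U_t) , \quad \text{where } U_t = x + L_t - \ln S_t .
\label{clear}
\end{equation}
We will mostly use $U$ in place of $P$.
The function $g = \pi \circ \prc$ is strictly positive, continuous and
strictly increasing on $\bbr$, with $g (-\infty) = 0$.
After division by $\lambda_i$, the payoff that producer $i$ derives
from an expansion strategy $C$ is
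\begin{equation}
J_i (C \mid U) = \EXP \int_0^\infty e^{-r_i t} f_i \bigl( C(t) \bigr)
g (U_t) \, \di t - k_i \EXP \int_{[0, \infty[} e^{-r_i t} \, \di C(t) .
\label{J}
\end{equation}
We call the two terms the {\em revenue\/} and the {\em cost\/} of $C$.

By the {\em constant-elasticity model\/}, we mean the case
\begin{equation}
f_i (c) = c^{\alpha_i} , \quad
\supl (p) = (1+\beta) p^\beta , \quad
\dem (p) = p^{-\delta} , \label{iso}
\end{equation}
where $\alpha_i \in \mbox{} ]0,1[$ and $\beta, \delta > 0$.
Here,
\[
g(u) = \prc^{1+\beta} (u) = (1+\beta)^{-\gamma} e^{\gamma u} ,
\quad \text{with } \gamma = \frac{1+\beta}{\delta+\beta} .
\]
The model of \cite{KPZ25} is the constant-elasticity one in which $L$ is
a Brownian motion with drift.

\section{Competitive equilibria and local equilibria}
\label{sec:equil}

We start with the functions that will describe the equilibrium.
Let
\begin{equation}
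\hg_i (u) = \EXP \int_0^\infty r_i e^{-r_i t} g (u + \uL_t) \, \di t ,
\label{ghat}
\end{equation}
which is strictly positive, continuous and strictly increasing in $u$.
We denote by $\Psi_i (u)$ the unique maximiser of
$c \mapsto f_i (c) \hg_i (u) - r_i k_i c$ over $[c_i, \infty[$.
Apart from the floor $c_i$, this is the investment boundary of a single
firm that is exposed to the shock $L$ (see \cite{RS11, FS16}).
It is continuous and increasing in $u$ and measurable in $i$.
Moreover,
\begin{gather}
f_i' \bigl( \Psi_i (u) \bigr) \hg_i (u) \leq r_i k_i , \quad
\text{with equality if } \Psi_i (u) > c_i , \label{Psi1} \\
\text{and} \quad
c > \Psi_i (u) \ \Rightarrow \ f_i' (c) \hg_i (u) < r_i k_i .
\label{Psi2}
\end{gather}
We also define
\begin{gather}
\Sigma (u) = \int_I \lambda_i f_i \bigl( \Psi_i (u) \bigr) \,
\iota (\di i) , \qquad
\dcal = \bigl\{ u \in \bbr \mid \ \Sigma (u) < \infty \bigr\}
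\nonumber \\
\text{and} \quad
h(u) = u + \ln \Sigma (u) , \quad u \in \dcal . \label{h}
\end{gather}

\begin{ass} \label{A2} {\rm
The set $\dcal$ is non-empty and open.
} \end{ass}

If $\dcal$ is not empty, then it is an interval that is unbounded below.
On this interval, $h$ is strictly increasing and, by dominated
convergence, continuous, with $h(-\infty) = -\infty$.
If $\dcal$ has no largest element, then monotone convergence shows that
$h$ is unbounded above.
Consequently,
\begin{equation}
\text{Assumption~\ref{A2} holds}
\ \Leftrightarrow \ h(\dcal) \text{ is unbounded above}
\ \Leftrightarrow \ h(\dcal) = \bbr . \label{onto}
\end{equation}
In this case, $h$ has a continuous inverse
$h^\inv : \bbr \rightarrow \dcal$.

\begin{de} \label{de:adm} {\rm
We denote by $\acal_i$ the set of all real-valued, adapted, increasing
and c\`adl\`ag processes $C$ with $C(0) \geq C(0-) := c_i$.
We denote by $\acal$ the set of all families
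$\{ C_i \in \acal_i , \ i \in I \}$ that are measurable with respect to
the product of the progressive $\sigma$-algebra and $\ical$, and for
which the process $S$ in (\ref{S}) is finite.
} \end{de}

For $C \in \acal_i$, Tonelli's theorem gives
\begin{equation}
\int_{[0, \infty[} e^{-r_i t} \, \di C(t) =
\int_0^\infty r_i e^{-r_i t} \bigl( C(t) - c_i \bigr) \, \di t .
\label{cost}
\end{equation}
This identity allows us to compare strategies that stay close to each
other even if their revenues are infinite.

\begin{de} \label{de:opt} {\rm
Let $U$ be adapted and c\`adl\`ag.
A strategy $C \in \acal_i$ is {\em optimal\/} if its revenue and its cost
are finite and $J_i (C' \mid U) \leq J_i (C \mid U)$ for every
$C' \in \acal_i$ of finite cost.
It is {\em locally optimal\/} if, for every $C' \in \acal_i$ such that
$|C' - C|$ is bounded by a constant,
\begin{equation}
\EXP \int_0^\infty e^{-r_i t} \Bigl( \bigl( f_i (C'(t)) - f_i (C(t))
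\bigr) g(U_t) - r_i k_i \bigl( C'(t) - C(t) \bigr) \Bigr) \, \di t
\label{Delta}
\end{equation}
exists as an integral with respect to $\PR \otimes \, \di t$ and belongs
to $[-\infty, 0]$.
} \end{de}

\begin{de} \label{de:eq} {\rm
A {\em competitive equilibrium\/} is a family
$\{ C_i , \ i \in I \} \in \acal$, together with the price process given
by (\ref{clear}), such that $C_i$ is optimal for every $i \in I$.
If each $C_i$ is only required to be locally optimal, we speak of a
{\em local equilibrium\/}.
} \end{de}

By (\ref{cost}), every competitive equilibrium is a local equilibrium.
We will prove uniqueness in the larger class.
This makes the result insensitive to the choice of integrability
conditions, and it covers the equilibria of
\cite[Definition~3.3]{KPZ25} as well.

\section{The main result: existence and uniqueness of the equilibrium}
\label{sec:mr}

Under Assumption~\ref{A2}, we define
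\begin{equation}
Z_t = h^\inv (x + \oL_t) , \quad
C_i^\star (t) = \Psi_i (Z_t) \quad \text{and} \quad
P_t^\star = \prc \bigl( Z_t + L_t - \oL_t \bigr) . \label{star}
\end{equation}
The next two theorems are proved in Section~\ref{sec:proof}.

\begin{thm} \label{thm:main}
Under Assumptions~\ref{A1} and~\ref{A2}, the following statements hold.
\smallskip

\noindent {\rm (I)}
There is exactly one local equilibrium.
It is given by (\ref{star}), and it satisfies
$\overline{P}{}^\star = \prc (Z)$.
\smallskip

\noindent {\rm (II)}
A competitive equilibrium exists if and only if
\begin{equation}
\EXP \int_0^\infty e^{-r_i t} f_i \bigl( \Psi_i (Z_t) \bigr)
\hg_i (Z_t) \, \di t < \infty \quad \text{for all } i \in I .
\label{finite}
\end{equation}
It is then unique and given by (\ref{star}), and the payoff of producer
$i$ is
\begin{equation}
\EXP \int_0^\infty e^{-r_i t} \max_{c \geq c_i} \bigl\{ f_i (c)
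\hg_i (Z_t) - r_i k_i (c - c_i) \bigr\} \, \di t . \label{value}
\end{equation}

\noindent
Conversely, if Assumption~\ref{A1} holds, $\inf_{i \in I} r_i > 0$ and
Assumption~\ref{A2} fails, then there is no local equilibrium.
\end{thm}

In the constant-elasticity model, condition (\ref{finite}) becomes a
restriction on the parameters.
Let $\overline{\alpha}$ be the $\iota$-essential supremum of $\alpha$, and
define
\[
\theta = \frac{1 - \overline{\alpha}}
{1 - \overline{\alpha} + \overline{\alpha} \gamma} \in [0,1[ , \quad
\kappa (q) = \ln \EXP e^{q \gamma L_1} , \quad
\xi_i = \EXP \int_0^\infty r_i e^{-r_i t + \gamma \uL_t} \, \di t .
\]
Since $\hg_i = \xi_i g$, the strategies in (\ref{star}) take the
feedback form
\begin{equation}
C_i^\star (t) = c_i \vee \biggl( \frac{\alpha_i \xi_i}{r_i k_i}
\bigl( \overline{P}{}_t^\star \bigr)^{1+\beta} \biggr)^{1/(1-\alpha_i)} .
\label{feedback}
\end{equation}
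When $L$ is a Brownian motion with drift, $\kappa$ is a quadratic
polynomial, and we denote by $m_i < 0 < n_i$ the roots of
$\kappa (q) = r_i$.

\begin{thm} \label{thm:iso}
Consider the constant-elasticity model under Assumptions~\ref{A1}
and~\ref{A2}, and let $q_i = \theta / (1 - \alpha_i)$.
\smallskip

\noindent {\rm (I)}
For a competitive equilibrium to exist, it is necessary that
$\kappa (q_i) < r_i$ for all $i \in I$.
This condition is also sufficient if $\kappa$ is finite on a right
neighbourhood of each $q_i$.
\smallskip

\noindent {\rm (II)}
If $L$ is a Brownian motion with drift, then a competitive equilibrium
exists if and only if
\begin{equation}
n_i (1 - \alpha_i) > \theta \quad \text{for all } i \in I .
\label{sharp}
\end{equation}

\noindent {\rm (III)}
In the setting of {\rm (II)}, suppose that, as in
\cite[Definitions~3.2 and~3.3]{KPZ25}, each producer maximises
(\ref{J}) over those $C \in \acal_i$ for which
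\begin{equation}
\EXP \int_0^\infty e^{-r_i t} C^{\alpha_i} (t) D_t^\gamma \, \di t
< \infty . \label{KPZadm}
\end{equation}
An equilibrium in this sense exists if and only if
\begin{equation}
n_i (1 - \alpha_i) > \theta + (1 - \alpha_i) (1 - \theta)
\quad \text{for all } i \in I , \label{KPZcond}
\end{equation}
and it is then unique and given by (\ref{star}).
\end{thm}

\begin{rem} {\rm
In the Brownian case, $\xi_i = m_i / (m_i - 1)$.
If $r_i > \mu := \kappa (1)$, this means that
$\xi_i / r_i = (n_i - 1) / \bigl( (r_i - \mu) n_i \bigr)$, so
(\ref{feedback}) is the strategy found in \cite{KPZ25}.
Assumptions~2.1 and~3.1 of that paper amount to $\dcal = \bbr$ and
(\ref{KPZcond}).
The equilibrium constructed there is therefore unique, with no
additional restriction on the data.

The gap between (\ref{sharp}) and (\ref{KPZcond}) arises because
(\ref{KPZadm}) does not take into account that investment depresses
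the price.
For instance, if $\alpha_i = \gamma = \frac{1}{2}$ for all $i$, then
the two conditions read $n_i > \frac{4}{3}$ and $n_i > \frac{5}{3}$.
If $\overline{\alpha} = 1$, then (\ref{sharp}) holds for all strictly
positive discount rates, whereas (\ref{KPZcond}) requires that
$r_i > \mu$.
} \end{rem}

Our last result, proved in Section~\ref{sec:multi}, shows that
uniqueness does not extend to arbitrary demand processes.

\begin{thm} \label{thm:multi}
Given any $\beta, \delta > 0$, there exist a constant-elasticity model
with three types of producers and a strictly positive deterministic
step function such that, with this function in place of $D$, the market
has two competitive equilibria with different prices.
\end{thm}

\section{Auxiliary results on L\'evy processes and stopping times}
\label{sec:levy}

For $0 \leq s \leq t$, we define
\[
\oL{}_t^s = \sup_{v \in [s,t]} L_v - L_s , \qquad
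R_t^s = \sup_{v \in [s,t]} L_v - L_t \qquad \text{and} \qquad
R_t = R_t^0 .
\]
For $s \leq v \leq t$, these definitions imply that
\begin{equation}
R_t^s \geq R_t^v \geq 0 , \qquad \text{and} \qquad
R_t^s = R_t^v \ \text{ if } R_v^s = 0 . \label{Rmono}
\end{equation}
We will use two classical facts.
The first is the strong Markov property: if $\sigma$ is a stopping time,
then, on $\{ \sigma < \infty \}$, the process
$L_{\sigma + \cdot} - L_\sigma$ is independent of $\fcal_\sigma$ and has
the law of $L$.
The second is the Wiener-Hopf factorisation: if $T$ is an exponential
random variable that is independent of $L$, then
\begin{equation}
\oL_T \text{ and } R_T \text{ are independent, and } R_T
\text{ has the law of } -\uL_T \label{WH}
\end{equation}
(see Bertoin~\cite[Chapter~VI]{Be96}).\footnote{
Some accounts exclude compound Poisson processes.
For these, one obtains (\ref{WH}) by applying it to
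$L_t + \varepsilon t$ and letting $\varepsilon \downarrow 0$.}

\begin{lem} \label{lem:reflect}
For all $i \in I$, $b \in \bbr$ and stopping times $\sigma \leq \tau$,
\[
\EXP \int_\sigma^\tau e^{-r_i t} \bigl( g (b - R_t^\sigma) - \hg_i (b)
\bigr) \, \di t \geq 0 ,
\]
with equality if $R_\tau^\sigma = 0$ on $\{ \tau < \infty \}$.
\end{lem}
\pf
The integrand is bounded by a multiple of $e^{-r_i t}$.
By the strong Markov property, (\ref{WH}) and (\ref{ghat}),
\[
\EXP \int_\rho^\infty e^{-r_i t} \bigl( g (b - R_t^\rho) - \hg_i (b)
\bigr) \, \di t = 0
\]
for every stopping time $\rho$.
Taking $\rho = \sigma$ and $\rho = \tau$, we see that the expectation in
the statement equals
$\EXP \int_\tau^\infty e^{-r_i t} \bigl( g (b - R_t^\tau)
- g (b - R_t^\sigma) \bigr) \, \di t$.
Both claims now follow from (\ref{Rmono}).
\eop

The next estimate involves no discounting.
We need it only when $\inf_i r_i = 0$.
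Its proof is a version of the classical factorisation of the Green
measure of a half-line (see \cite[Chapter~VI]{Be96}).

\begin{lem} \label{lem:green}
Let $u_0 < u_1$ and $\ell \geq u_1 - u_0$.
The function
\[
F(b) = \EXP \int_0^\infty \one_{\{ \oL_t \leq \ell \}}
\bigl( g (b - R_t) - g (u_0 - R_t) \bigr) \, \di t
\]
is finite and continuous on $[u_0, u_1]$.
\end{lem}
\pf
By dominated convergence, it suffices to show that $F(u_1) < \infty$.
Let $T_r$ be an independent exponential time with rate $r$, and
consider the measure on $[0, \infty[$ given by
\[
G(B) = \int_0^\infty \PR \bigl( \oL_t \leq \ell , \, R_t \in B \bigr)
\, \di t = \lim_{r \downarrow 0} \frac{1}{r}
\PR \bigl( \oL_{T_r} \leq \ell \bigr)
\PR \bigl( -\uL_{T_r} \in B \bigr) ,
\]
where we have used (\ref{WH}).

By Assumption~\ref{A1}.(i), there is an integer $n$ such that
$p := \PR (L_n > 2 \ell) > 0$.
Since $R_t \leq \ell$ implies that $L_t \geq -\ell$,
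\[
p \, \PR \bigl( \oL_t \leq \ell , \, R_t \leq \ell \bigr) \leq
\PR \bigl( \oL_t \leq \ell < \oL_{t+n} \bigr) .
\]
Along each path, the set of all $t$ with $\oL_t \leq \ell < \oL_{t+n}$
has length at most $n$.
Hence, $G \bigl( [0, \ell] \bigr) \leq n/p$.

For $y \geq 0$, the strong Markov property at
$\inf \{ t \mid L_t < -y \}$ and the lack of memory of $T_r$ give
$\PR \bigl( y < -\uL_{T_r} \leq y + \ell \bigr) \leq
\PR \bigl( -\uL_{T_r} \leq \ell \bigr)$.
Thus, $G \bigl( ]y, y+\ell] \bigr) \leq n/p$, and every interval of length
at most $\ell$ has $G$-measure at most $2n/p$.
By Tonelli's theorem,
\[
F(u_1) = \int_{]-\infty, u_1]} G \bigl( ]u_0 - v, u_1 - v] \bigr)
\, \di g(v) \leq \frac{2n}{p} \, g(u_1) . \tag*{$\Box$}
\]

The final lemma of this section provides a time from which the hazard
rate of a given stopping time is bounded on average.
It can be viewed as a stochastic form of F.~Riesz's rising sun lemma.

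\begin{lem} \label{lem:sun}
Let $t_0 \geq 0$ and let $\zeta$ be a stopping time with values in
$[t_0, t_0 + 1]$ such that $\PR (\zeta > t_0) > 0$.
There exist a constant $K > 0$ and a stopping time $\sigma$ such that
$t_0 \leq \sigma \leq \zeta$, $\PR (\sigma < \zeta) > 0$ and
\begin{equation}
\EXP \bigl[ e^{-r \zeta} \one_{\{ \sigma < \zeta \leq \tau \}} \bigr]
\leq K \EXP \int_\sigma^{\tau \wedge \zeta} e^{-rt} \, \di t
\label{sun}
\end{equation}
for all $r > 0$ and all stopping times $\tau \geq \sigma$.
\end{lem}
\pf
Fix $K > 1 / \EXP [\zeta - t_0]$.
For stopping times $\rho$ with $t_0 \leq \rho \leq \zeta$, set
\[
\Gamma (\rho) = \PR (\rho = \zeta) - K \EXP [\rho - t_0] ,
\]
and let $\Gamma^\star \in [0,1]$ be the supremum of $\Gamma$.
Choose $\rho_n$ with $\Gamma (\rho_n) \geq \Gamma^\star - 2^{-n}$.
The identity $\Gamma (\rho \vee \rho') + \Gamma (\rho \wedge \rho')
= \Gamma (\rho) + \Gamma (\rho')$ and induction imply that
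\[
\Gamma (\rho_n \vee \cdots \vee \rho_m) \geq \Gamma^\star - 2^{1-n}
\quad \text{for all } m \geq n .
\]
By Fatou's lemma and bounded convergence, $\Gamma$ is upper
semicontinuous along pointwise convergent sequences.
Letting first $m$ and then $n$ tend to infinity, we conclude that
$\sigma = \limsup_n \rho_n$ maximises $\Gamma$.
Since $\Gamma (\zeta) < 0 \leq \Gamma^\star$, we have
$\PR (\sigma < \zeta) > 0$.

Given $\tau \geq \sigma$ and $s \geq 0$, the inequality
$\Gamma \bigl( \tau \wedge \zeta \wedge (\sigma \vee s) \bigr)
\leq \Gamma (\sigma)$ reads
\[
\PR \bigl( \sigma < \zeta \leq \tau , \ \zeta \leq s \bigr) \leq
K \EXP \int_\sigma^{\tau \wedge \zeta} \one_{\{ t < s \}} \, \di t .
\]
Integration with respect to $r e^{-rs} \, \di s$ yields (\ref{sun}).
\eop

\section{The control problem of an individual producer}
\label{sec:individual}

Throughout this section, we fix $i \in I$ and an adapted c\`adl\`ag
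process $U$.
For $C \in \acal_i$ and $c > c_i$, the unit of capability at level $c$ is
installed at the stopping time
\[
\tau_c = \tau_c (C) = \inf \bigl\{ t \geq 0 \mid \ C(t) > c \bigr\} .
\]
The first two lemmas are forms of known optimality conditions (see
\cite{KS84, BR01, RS11}), and they do not involve $L$.
We prove them because we impose no integrability on $U$.

\begin{lem} \label{lem:suff}
Let $C \in \acal_i$ and $\phi_t = f_i' \bigl( C(t) \bigr) g(U_t) - r_i k_i$.
Suppose that
\begin{equation}
\EXP \int_\sigma^\infty e^{-r_i t} \phi_t \, \di t \leq 0 \label{FOC}
\end{equation}
for all stopping times $\sigma$, with equality if $\sigma = \tau_c (C)$
for some $c > c_i$.
Then $C$ is locally optimal.
If its revenue and its cost are finite, then it is optimal.
\end{lem}
\pf
Let $C' \in \acal_i$.
By concavity, the integrand in (\ref{Delta}) is at most
$e^{-r_i t} \phi_t \bigl( C'(t) - C(t) \bigr)$.
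We can write
\[
C'(t) - C(t) = \int_{c_i}^\infty \bigl( \one_{\{ C'(t) > c \}}
- \one_{\{ C(t) > c \}} \bigr) \, \di c ,
\]
where the integrand does not change sign as $c$ varies.
If $e^{-r_i t} \phi_t \bigl( C'(t) - C(t) \bigr)$ is integrable, Fubini's
theorem therefore shows that its integral equals
\[
\int_{c_i}^\infty \biggl( \EXP \int_{\tau_c (C')}^\infty e^{-r_i t}
\phi_t \, \di t - \EXP \int_{\tau_c (C)}^\infty e^{-r_i t} \phi_t
\, \di t \biggr) \, \di c \leq 0 .
\]
It remains to check integrability.
Since $|\phi| \leq \phi + 2 r_i k_i$, (\ref{FOC}) implies that
\[
\EXP \int_\sigma^\infty e^{-r_i t} |\phi_t| \, \di t \leq
2 r_i k_i \EXP \int_\sigma^\infty e^{-r_i t} \, \di t .
\]
The choice $\sigma = 0$ settles the case when $C' - C$ is bounded.
Choosing $\sigma = \tau_c (C')$, integrating in $c$ and using
(\ref{cost}), we see that
$e^{-r_i t} |\phi_t| \bigl( C'(t) - c_i \bigr)$ is integrable whenever $C'$
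has finite cost.
This applies also to $C' = C$, and it settles the case when both
strategies have finite cost.
\eop

\begin{lem} \label{lem:nec}
Let $C \in \acal_i$ be locally optimal and let $c > c_i$.
For every stopping time $\sigma \leq \tau_c$,
\begin{equation}
\EXP \int_\sigma^{\tau_c} e^{-r_i t} \bigl( f_i' (c) g(U_t) - r_i k_i
\bigr) \, \di t \leq 0 . \label{advance}
\end{equation}
For every stopping time $\tau \geq \tau_c$ such that $U$ is bounded
above by a constant on $[\tau_c, \tau[$,
\begin{equation}
\EXP \int_{\tau_c}^\tau e^{-r_i t} \bigl( f_i' (c) g(U_t) - r_i k_i
\bigr) \, \di t \geq 0 . \label{delay}
\end{equation}
\end{lem}
\pf
For $\varepsilon > 0$, let
$Y^\varepsilon = (C - c)^+ \wedge \varepsilon$.
Both $Y^\varepsilon$ and $C - Y^\varepsilon$ are increasing,
$Y^\varepsilon$ vanishes before $\tau_c$, and
$Y^\varepsilon / \varepsilon \rightarrow \one_{\{ C > c \}}$ boundedly as
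$\varepsilon \downarrow 0$.

The strategy
$C' = C - Y^\varepsilon + \varepsilon \one_{[\sigma, \infty[}$ belongs to
$\acal_i$ and satisfies
$C' - C = (\varepsilon - Y^\varepsilon) \one_{[\sigma, \infty[} \geq 0$.
On $[\sigma, \tau_c[$, we have
$f_i (C') - f_i (C) \geq \varepsilon f_i' (c + \varepsilon)$.
Local optimality therefore implies that
\[
f_i' (c + \varepsilon) \EXP \int_\sigma^{\tau_c} e^{-r_i t} g(U_t)
\, \di t \leq r_i k_i \EXP \int_\sigma^\infty e^{-r_i t}
\bigl( 1 - Y_t^\varepsilon / \varepsilon \bigr) \, \di t ,
\]
and (\ref{advance}) follows as $\varepsilon \downarrow 0$.

The strategy
$C' = C - Y^\varepsilon + Y^\varepsilon \one_{[\tau, \infty[}$ also belongs
to $\acal_i$.
It satisfies $C - C' = Y^\varepsilon \one_{[\tau_c, \tau[}$, and
$C' \geq c$ wherever $C' \neq C$.
Hence, $f_i (C) - f_i (C') \leq f_i' (c) (C - C')$, and local optimality
gives
\[
\EXP \int_{\tau_c}^\tau e^{-r_i t} \bigl( f_i' (c) g(U_t) - r_i k_i
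\bigr) \frac{Y_t^\varepsilon}{\varepsilon} \, \di t \geq 0 .
\]
We obtain (\ref{delay}) by dominated convergence.
\eop

We now use the fact that the other producers can only push the price
down.

\begin{lem} \label{lem:trigger}
Suppose that $L - U$ is increasing, and let $C \in \acal_i$ be locally
optimal.
\smallskip

\noindent {\rm (I)}
Almost surely, $c \leq \Psi_i (U_{\tau_c})$ for all rational $c > c_i$ such
that $\tau_c < \infty$.
On every path with this property,
\begin{equation}
C(t) \leq C(s-) \vee \Psi_i \Bigl( \sup_{v \in [s,t]} U_v \Bigr)
\quad \text{for all } 0 \leq s \leq t . \label{upper}
\end{equation}

\noindent {\rm (II)}
Let $\sigma$ be a finite stopping time, let $b \in \bbr$, and let
$B \in \fcal_\sigma$ be a non-empty event on which
$C(\sigma) < \Psi_i (b)$.
There exists a stopping time $\tau \geq \sigma$ such that
$\{ \tau > \sigma \} = B$ and
\begin{equation}
\EXP \int_\sigma^\tau e^{-r_i t} \bigl( g(U_t) - g (b - R_t^\sigma)
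\bigr) \, \di t \leq 0 . \label{late}
\end{equation}
\end{lem}
\pf
Suppose that the first claim in (I) fails for some $c$.
By continuity of $\Psi_i$, there are $a < b$ such that $\Psi_i (b) < c$ and
the event $B = \{ \tau_c < \infty , \ U_{\tau_c} \leq a \}$ has positive
probability.
Set $\sigma = \tau_c$, and define
\[
\tau = \inf \{ t \geq \sigma \mid \ L_t - L_\sigma > b - a \}
\ \text{ on } B , \qquad \tau = \sigma \ \text{ outside } B .
\]
Then $\tau > \sigma$ on $B$, and $R_\tau^\sigma = 0$ on
$\{ \tau < \infty \}$.
For $t \in [\sigma, \tau[$,
\[
U_t \leq a + L_t - L_\sigma = a + \oL{}_t^\sigma - R_t^\sigma
\leq b - R_t^\sigma .
\]
Combining (\ref{delay}) with the equality case of
Lemma~\ref{lem:reflect}, we obtain
\[
0 \leq \bigl( f_i' (c) \hg_i (b) - r_i k_i \bigr)
\EXP \int_\sigma^\tau e^{-r_i t} \, \di t ,
\]
which contradicts (\ref{Psi2}).
To deduce (\ref{upper}), note that $\tau_c \in [s,t]$ for every rational
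$c \in \mbox{} ]C(s-), C(t)[$.

In the setting of (II), $c := \Psi_i (b) > c_i$, so
$f_i' (c) \hg_i (b) = r_i k_i$ by (\ref{Psi1}).
Right-continuity of $C$ implies that $\tau_c > \sigma$ on $B$.
Let $\tau = \tau_c$ on $B$ and $\tau = \sigma$ outside $B$.
Applying (\ref{advance}) to the stopping time that equals $\sigma$ on $B$
and $\tau_c$ outside $B$, and dividing by $f_i' (c)$, we get
\[
\EXP \int_\sigma^\tau e^{-r_i t} \bigl( g(U_t) - \hg_i (b) \bigr)
\, \di t \leq 0 .
\]
This inequality and Lemma~\ref{lem:reflect} imply (\ref{late}).
\eop

\section{A maximum principle for the lowest trigger}
\label{sec:max}

In this section, we suppose that Assumption~\ref{A1} holds, and we fix
an arbitrary local equilibrium $\{ C_i , \ i \in I \}$, with $S$ and $U$
as in (\ref{S}) and (\ref{clear}).
The process $S$ is adapted, increasing and, by dominated convergence,
c\`adl\`ag.
Its left limits can be taken under the integral sign, and
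$S_{0-} := \int_I \lambda_i f_i (c_i) \, \iota (\di i) \in
\mbox{} ]0, \infty[$.
In particular, Lemma~\ref{lem:trigger} applies to every $C_i$.

The set of all pairs $(\omega, i)$ that have the first property in
Lemma~\ref{lem:trigger}.(I) is $\fcal \otimes \ical$-measurable.
By Fubini's theorem, we may discard a $\PR$-null set and assume that,
on every path, $C_i$ satisfies (\ref{upper}) for $\iota$-a.e.\ $i$.

We define the {\em lowest trigger\/} by
\[
M_t = \sup \bigl\{ u \in \bbr \mid \ \Psi_i (u) \leq C_i (t)
\text{ for $\iota$-a.e.\ } i \bigr\} \in [-\infty, \infty] .
\]
Since the functions $\Psi_i$ are continuous and increasing, for
$u \in \bbr$,
\begin{equation}
u \leq M_t \quad \Leftrightarrow \quad
\Psi_i (u) \leq C_i (t) \text{ for $\iota$-a.e.\ } i . \label{M}
\end{equation}
It follows that $M$ is adapted, increasing and right-continuous, and
that every real $u \leq M_t$ belongs to $\dcal$.
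For $u \in \dcal$, we keep track of the investment in units whose
trigger does not exceed $u$ by means of the process
\[
V_t^u = \frac{1}{S_{0-}} \int_I \lambda_i f_i \bigl( C_i (t) \wedge
\Psi_i (u) \bigr) \, \iota (\di i) .
\]
This is adapted, increasing and c\`adl\`ag, with values in
$[0, \Sigma (u) / S_{0-}]$.

\begin{lem} \label{lem:path}
For all $u \in \dcal$ and $0 \leq s \leq t$,
\begin{align}
U_t & \geq \min \bigl\{ U_s + \oL{}_t^s , \, u \bigr\} - R_t^s
- (V_t^u - V_s^u) \label{path1} \\
\text{and} \quad
U_t & \geq \min \{ U_s , M_s \} - R_t^s . \label{path2}
\end{align}
\end{lem}
\pf
To prove (\ref{path1}), we may assume that $s < t$ and $U_t < u$.
Let $O$ be the set of all $v \in \mbox{} ]s,t]$ such that $U \leq u$ on
$[v,t]$, and let $v \in O$.
By (\ref{upper}), $\iota$-a.e.\ producer satisfies either
$C_i (t) = C_i (v-)$ or $C_i (t) \leq \Psi_i (u)$.
Therefore,
\[
\ln S_t - \ln S_{v-} \leq \frac{S_t - S_{v-}}{S_{0-}}
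= V_t^u - V_{v-}^u \leq V_t^u - V_s^u ,
\]
which means that
\begin{equation}
U_t \geq U_{v-} + L_t - L_{v-} - (V_t^u - V_s^u) . \label{path3}
\end{equation}
Let $w = \inf O$.
If $w \in O$, then $w > s$ and $U_{w-} \geq u$, so (\ref{path1}) follows
from (\ref{path3}) with $v = w$.
If $w \notin O$, we let $v \downarrow w$ in (\ref{path3}) to obtain
\[
U_t \geq U_w + L_t - L_w - (V_t^u - V_s^u) .
\]
In this case, either $U_w > u$ or $w = s$.
Each alternative implies (\ref{path1}), because $L_t - L_w \geq -R_t^s$
and $L_t - L_s = \oL{}_t^s - R_t^s$.

Inequality (\ref{path2}) is trivial if $M_s = -\infty$.
Otherwise, it is (\ref{path1}) with $u = \min \{ U_s , M_s \}$, for which
$V^u$ is constant on $[s, \infty[$ by (\ref{M}).
\eop

\begin{lem} \label{lem:lower}
Let $s \geq 0$ and let $Y$ be a real-valued $\fcal_s$-measurable random
variable such that $U_t \geq Y - R_t^s$ for all $t \geq s$.
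Then $C_i (s) \geq \Psi_i (Y)$ a.s.\ for every $i \in I$, and
$M_s \geq Y$ a.s.
\end{lem}
\pf
If the first claim fails for some $i$, then there is a rational $b$ for
which $B = \{ Y > b , \ C_i (s) < \Psi_i (b) \}$ has positive probability.
On this event, $g(U_t) > g (b - R_t^s)$ for all $t \geq s$, which
contradicts Lemma~\ref{lem:trigger}.(II) with $\sigma = s$.
The second claim follows from the first one, Fubini's theorem and
(\ref{M}).
\eop

\begin{thm} \label{thm:max}
Suppose that $\underline{r} := \inf_{i \in I} r_i > 0$, or that
Assumption~\ref{A2} holds.
Then, almost surely, $U_t \leq M_t$ for all $t \geq 0$.
\end{thm}
\pf
We argue by contradiction.
Since $U$ and $M$ are right-continuous, there exist $t_0 \geq 0$ and real
numbers $u_1 < u_2$ such that
\[
\PR \bigl( M_{t_0} < u_1 , \ U_{t_0} > u_2 \bigr) > 0 .
\]
Under Assumption~\ref{A2}, we can and do choose $u_2 \in \dcal$, because
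$M_{t_0} \in \dcal \cup \{ -\infty \}$ on $\{ M_{t_0} < U_{t_0} \}$ and
$\dcal$ is an open interval that is unbounded below.
The stopping time
\[
\zeta = (t_0 + 1) \wedge \inf \bigl\{ t \geq t_0 \mid \
M_t \geq u_1 \text{ or } U_t \leq u_2 \bigr\}
\]
satisfies $\PR (\zeta > t_0) > 0$.
Let $\sigma$ and $K$ be as in Lemma~\ref{lem:sun}, and set
$\vartheta = g(u_2) - g(u_1) > 0$.

We claim that there exist $-\infty \leq a < b \leq u_1$ such that the
event
\[
H = \{ \sigma < \zeta , \ a \leq M_\sigma < b \} \in \fcal_\sigma
\]
has positive probability and
\begin{equation}
\EXP \biggl[ \int_\zeta^\infty e^{-\underline{r} (t - \zeta)}
\bigl( g (b - R_t^\sigma) - g(U_t) \bigr)^+ \, \di t \, \bigg| \,
\fcal_\zeta \biggr] \leq \frac{\vartheta}{2K} \quad \text{on } H .
\label{loss}
\end{equation}

\noindent {\em Step 1: the claim leads to a contradiction.}
On $H$, the set of all $i$ with $C_i (\sigma) < \Psi_i (b)$ has positive
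$\iota$-measure, by (\ref{M}).
Fubini's theorem therefore provides an $i \in I$ for which
$B = H \cap \{ C_i (\sigma) < \Psi_i (b) \}$ has positive probability.
Let $\tau$ be given by Lemma~\ref{lem:trigger}.(II).
For $t \in [\sigma, \zeta[$, we have $U_t > u_2$ and
$b - R_t^\sigma \leq u_1$, so
$g(U_t) - g (b - R_t^\sigma) \geq \vartheta$.
The event $\{ \zeta < \tau \}$ belongs to $\fcal_\zeta$ and is contained
in $B$.
Using (\ref{late}), (\ref{loss}) and (\ref{sun}), in this order, we
obtain
\begin{align*}
0 & \geq \EXP \int_\sigma^\tau e^{-r_i t} \bigl( g(U_t) -
g (b - R_t^\sigma) \bigr) \, \di t \\
& \geq \vartheta \EXP \int_\sigma^{\tau \wedge \zeta} e^{-r_i t} \, \di t
- \frac{\vartheta}{2K} \EXP \bigl[ e^{-r_i \zeta}
\one_{\{ \sigma < \zeta < \tau \}} \bigr]
\geq \frac{\vartheta}{2} \EXP \int_\sigma^{\tau \wedge \zeta}
e^{-r_i t} \, \di t .
\end{align*}
This is impossible, because $\tau \wedge \zeta > \sigma$ on $B$.
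\smallskip

\noindent {\em Step 2: proof of the claim if $\underline{r} > 0$.}
The function $g$ is uniformly continuous on $]-\infty, u_1]$ and
$g(-\infty) = 0$.
We can thus partition $[-\infty, u_1[$ into finitely many intervals
$[a,b[$ such that
\[
g(b-y) - g(a-y) \leq \frac{\underline{r} \vartheta}{2K}
\quad \text{for all } y \geq 0 .
\]
Since $M_\sigma < u_1$ on $\{ \sigma < \zeta \}$, one of these intervals
gives $\PR (H) > 0$.
On $H$, both $U_\sigma$ and $M_\sigma$ are at least $a$, so (\ref{path2})
yields $U_t \geq a - R_t^\sigma$ for all $t \geq \sigma$.
This proves (\ref{loss}).
\smallskip

\noindent {\em Step 3: proof of the claim under Assumption~\ref{A2}.}
Set
\[
V = V^{u_2} , \quad \ell = \Sigma (u_2) / S_{0-} , \quad
u_0 = u_2 - \ell , \quad \eta = u_2 - u_1 ,
\]
and fix an integer $N > \ell / \eta$.
Since $0 \leq V \leq \ell$, (\ref{path1}) shows that
Lemma~\ref{lem:lower} applies with $s = t_0$ and
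$Y = \min \{ U_{t_0} , u_2 \} - \ell$.
Consequently,
\[
u_0 \leq M_{t_0} \leq M_\sigma < u_1 \quad \text{a.s.\ on }
\{ \sigma < \zeta \} .
\]
Let $F$ be as in Lemma~\ref{lem:green}.
We partition $[u_0, u_1[$ into finitely many intervals $[a,b[$ such that
$F(b) - F(a) \leq \vartheta / (2KN)$, and we select one for which
$\PR (H) > 0$.
The stopping times
\[
\rho_n = \inf \bigl\{ t \geq \zeta \mid \ V_t > V_{\zeta-} + n \eta
\bigr\} , \quad n = 0, \ldots, N ,
\]
are increasing in $n$, and $\rho_N = \infty$.
We now estimate the integrand in (\ref{loss}) along a path in $H$.

If $t \in [\zeta, \rho_0[$, then $V_t = V_{\zeta-}$.
For $s \in [\sigma, \zeta[$, we have $U_s > u_2$, so (\ref{path1}) and
(\ref{Rmono}) give $U_t \geq u_2 - R_t^\sigma - (V_t - V_s)$.
Letting $s \uparrow \zeta$, we see that the integrand vanishes at $t$.

Next, consider $\rho = \rho_n < \infty$.
We must have $U_\rho \geq a$.
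Otherwise, $U \leq a$ on some interval $[\rho, \rho + \varepsilon]$.
Since $\rho > \sigma$ and $M_\sigma \geq a$, (\ref{upper}) and (\ref{M})
would then imply that $C_i (\rho + \varepsilon) = C_i (\rho-)$ for
$\iota$-a.e.\ $i$.
Hence,
$V_{\rho + \varepsilon} = V_{\rho-} \leq V_{\zeta-} + n \eta$, contrary to
the definition of $\rho$.

Now let $t \in [\rho_n, \rho_{n+1}[$, so that $V_t - V_\rho \leq \eta$.
If $\oL{}_t^\rho > \ell$, then $U_\rho + \oL{}_t^\rho \geq u_2$, and
(\ref{path1}) gives
\[
U_t \geq u_2 - \eta - R_t^\rho \geq b - R_t^\sigma .
\]
In any case, $U_t \geq a - R_t^\rho$ by (\ref{path2}), while
$R_t^\sigma \geq R_t^\rho$.
We conclude that
\[
\bigl( g (b - R_t^\sigma) - g(U_t) \bigr)^+ \leq
\one_{\{ \oL{}_t^\rho \leq \ell \}} \bigl( g (b - R_t^\rho)
- g (a - R_t^\rho) \bigr) .
\]
By the strong Markov property, the integral of the right-hand side over
$[\rho, \infty[$ has conditional expectation $F(b) - F(a)$ given
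$\fcal_\rho$ on $\{ \rho < \infty \}$.
Summing over $n < N$, we see that the left-hand side of (\ref{loss}) is
at most $N \bigl( F(b) - F(a) \bigr) \leq \vartheta / (2K)$.
\eop

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:iso}}
\label{sec:proof}

\noindent {\bf Proof of Theorem~\ref{thm:main}.}
We proceed in four steps.

\begin{description}
\item[1.]
Consider any local equilibrium, and suppose that Assumption~\ref{A2}
holds or that $\inf_i r_i > 0$.
Theorem~\ref{thm:max} and (\ref{path2}) imply that
$U_t \geq U_s - R_t^s$ for all $s \leq t$.
By Lemma~\ref{lem:lower}, $C_i (s) \geq \Psi_i (U_s)$ a.s.\ for every $i$
and $s$.
Both sides are right-continuous and $C_i$ is increasing, so
$C_i \geq \Psi_i (\oU)$.
The reverse inequality is (\ref{upper}) with $s = 0$.
Hence,
\[
C_i = \Psi_i (\oU) \quad \text{for every } i \in I .
\]

\item[2.]
By Fubini's theorem, $S = \Sigma (\oU)$.
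Thus, $\oU$ takes values in $\dcal$ and
$x + L = U + \ln \Sigma (\oU)$.
We solve this equation as in \cite[Theorem~5.2]{KPZ25}.
It implies that $h(U_s) \leq x + L_s \leq h(\oU_s)$ for all $s$.
Taking suprema over $s \leq t$, we obtain
\[
h(\oU_t) = x + \oL_t .
\]
By Assumption~\ref{A1}.(i), $\oL$ exceeds any given level with positive
probability.
In view of (\ref{onto}), Assumption~\ref{A2} must hold, which proves
the last assertion of the theorem.
Furthermore, $\oU = Z$ and $U = Z - R$, so the local equilibrium is
given by (\ref{star}) and satisfies $\overline{P} = \prc (Z)$.

\item[3.]
Now suppose that Assumption~\ref{A2} holds.
The family $\{ C_i^\star , \ i \in I \}$ belongs to $\acal$, with
$S = \Sigma (Z) = \exp (x + \oL - Z)$.
It gives rise to $U = Z - R$, and hence to the price $P^\star$.
Fix $i \in I$ and a stopping time $\sigma$.
For $t \geq \sigma$,
\[
Z_t = h^\inv \bigl( x + \max \{ \oL_\sigma , \,
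L_\sigma + \oL{}_t^\sigma \} \bigr) .
\]
The strong Markov property and (\ref{WH}) therefore imply that
\begin{equation}
\EXP \int_\sigma^\infty e^{-r_i t} \psi (Z_t) g (Z_t - R_t^\sigma)
\, \di t = \EXP \int_\sigma^\infty e^{-r_i t} \psi (Z_t) \hg_i (Z_t)
\, \di t \label{factor}
\end{equation}
for every Borel function $\psi \geq 0$.
Taking $\psi = f_i' \circ \Psi_i$, and using (\ref{Psi1}) and
$R_t \geq R_t^\sigma$, we see that $C_i^\star$ satisfies (\ref{FOC}).

Let $\sigma = \tau_c (C_i^\star)$, where $c > c_i$.
Then $R_\sigma = 0$ on $\{ \sigma < \infty \}$.
Indeed, if $R_\sigma > 0$, then $\sigma > 0$ and $\oL$ equals
$\oL_{\sigma-}$ on a right neighbourhood of $\sigma$.
There, $C_i^\star = C_i^\star (\sigma-) \leq c$, which is impossible.
For $t \geq \sigma$, we thus have $R_t = R_t^\sigma$ as well as
$\Psi_i (Z_t) > c_i$, so (\ref{FOC}) holds with equality.
By Lemma~\ref{lem:suff}, $C_i^\star$ is locally optimal, and (I) is
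proved.

\item[4.]
By (\ref{factor}) with $\sigma = 0$ and $\psi = f_i \circ \Psi_i$, the
revenue of $C_i^\star$ is the expectation in (\ref{finite}).
A competitive equilibrium must coincide with the local one, so
(\ref{finite}) is necessary.
Conversely, (\ref{Psi1}) and the concavity of $f_i$ give
\[
r_i k_i \bigl( \Psi_i (u) - c_i \bigr) =
f_i' \bigl( \Psi_i (u) \bigr) \bigl( \Psi_i (u) - c_i \bigr) \hg_i (u)
\leq f_i \bigl( \Psi_i (u) \bigr) \hg_i (u) .
\]
Under (\ref{finite}), the cost of $C_i^\star$ is therefore finite too,
and $C_i^\star$ is optimal by Lemma~\ref{lem:suff}.
Formula (\ref{value}) follows from (\ref{cost}) and the definition of
$\Psi_i$.
\mbox{}\hfill$\Box$
\end{description}

\noindent {\bf Proof of Theorem~\ref{thm:iso}.}
We first estimate $h^\inv$ (compare \cite[Lemma~6.2]{KPZ25}).
Let $a_i = \alpha_i / (1 - \alpha_i)$, and let
$\overline{a} \in \mbox{} ]0, \infty]$ be the $\iota$-essential supremum of
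these numbers, so that $\theta = 1 / (1 + \gamma \overline{a})$.
With $u_\star = h^\inv (x)$, there are constants $B_i > 0$ such that
\begin{equation}
f_i \bigl( \Psi_i (u) \bigr) = \max \bigl\{ c_i^{\alpha_i} , \,
B_i e^{\gamma a_i (u - u_\star)} \bigr\} . \label{fPsi}
\end{equation}
Let $u \geq u_\star$.
If $\overline{a} < \infty$, then
$\Sigma (u) \leq \Sigma (u_\star) e^{\gamma \overline{a} (u - u_\star)}$.
For every $a \in \mbox{} ]0, \overline{a}[$,
\[
\Sigma (u) \geq e^{\gamma a (u - u_\star)} \int_{\{ a_i > a \}}
\lambda_i B_i \, \iota (\di i) ,
\]
and the integral is strictly positive.
It follows that, for each $\varepsilon > 0$, there is a constant
$K_\varepsilon$ such that
\begin{equation}
u_\star + \theta y \leq h^\inv (x + y) \leq K_\varepsilon +
(\theta + \varepsilon) y \quad \text{for all } y \geq 0 ,
\label{hinv}
\end{equation}
the first inequality being trivial if $\overline{a} = \infty$.

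Fix $i \in I$ and let $T$ be an independent exponential time with rate
$r_i$.
For $q \geq 0$, (\ref{WH}) implies that
\[
\int_0^\infty r_i e^{(\kappa (q) - r_i) t} \, \di t
= \EXP e^{q \gamma L_T}
= \EXP e^{q \gamma \oL_T} \, \EXP e^{q \gamma \uL_T} .
\]
The last factor lies in $]0,1]$, so
\begin{equation}
\EXP e^{q \gamma \oL_T} < \infty \quad \Leftrightarrow \quad
\kappa (q) < r_i . \label{moment}
\end{equation}
By (\ref{fPsi}), the expectation in (\ref{finite}) is finite if and only
if $\EXP e^{\gamma Z_T / (1 - \alpha_i)} < \infty$.
In view of (\ref{hinv}) and (\ref{moment}), this requires that
$\kappa (q_i) < r_i$, and it holds if $\kappa (q) < r_i$ for some
$q > q_i$.
Since $\kappa$ is continuous on $[0,q]$ whenever $\kappa (q) < \infty$,
part~(I) follows from Theorem~\ref{thm:main}.
In the Brownian case, a number $q \geq 0$ satisfies $\kappa (q) < r_i$ if
and only if $q < n_i$, which gives (II).

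To prove (III), we note that $g(U) \leq \bigl( (1+\beta) S_{0-} \bigr)
^{-\gamma} D^\gamma$ whenever the market clears.
Strategies that satisfy (\ref{KPZadm}) therefore have finite revenue.
If $C$ is such a strategy, then so are the constant strategy and every
$C' \in \acal_i$ with $C' - C$ bounded, because they are dominated by
multiples of $C$.
Comparison with the constant strategy shows that a maximiser has finite
cost.
Hence, every equilibrium in the sense of (III) is a local equilibrium,
and it must be given by (\ref{star}).
By (\ref{WH}) and (\ref{fPsi}), $C_i^\star$ satisfies (\ref{KPZadm}) if and
only if $\EXP e^{\gamma a_i Z_T + \gamma \oL_T} < \infty$.
By (\ref{hinv}) and (\ref{moment}), this is equivalent to
$1 + a_i \theta < n_i$, which is the inequality in (\ref{KPZcond}).
Condition (\ref{KPZcond}) is thus necessary.
It is also sufficient, because it implies (\ref{sharp}), and strategies
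of infinite cost that satisfy (\ref{KPZadm}) have payoff $-\infty$.
\eop

\section{Proof of Theorem~\ref{thm:multi}}
\label{sec:multi}

We associate with each step price path a demand for which it is an
equilibrium, and we then show that this map is not injective.

\begin{description}
\item[1.]
Let $I$ be the union of three intervals of length $\frac{1}{3}$, and let
$\iota$ be Lebesgue measure.
All producers in the $j$th interval have the parameters $r_j$,
$\alpha_j$ and
\[
\lambda_j = 1 , \quad k_j = \alpha_j / r_j , \quad
c_j = z_0^{1 / (1 - \alpha_j)} , \quad \text{where }
z_0 = 1 - \varepsilon / 4 .
\]
We divide time into the five periods $[t_{n-1}, t_n[$, where
\[
(t_0, \ldots, t_5) = (0, 1, 2, 3, 3 + \eta, \infty) .
\]
The constants $\eta$, $r_j$, $\alpha_j$ and
$\varepsilon \in \mbox{} ]0, \frac{1}{3}[$ will be chosen below.
Type $j$ gives period $n$ the weight
$w_j (n) = e^{-r_j t_{n-1}} - e^{-r_j t_n}$.

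For $z \in \bbr^5$, let $z^{(j)}$ be the isotonic regression of $z$, namely,
its projection onto the cone of increasing vectors in the Euclidean norm
with weights $w_j$.
This depends continuously on $z$.
By the Kuhn-Tucker conditions, an increasing vector equals $z^{(j)}$ if
and only if it has the following property.
On each maximal block of indices where it is constant, it equals the
$w_j$-mean of $z$ over the block, and no terminal segment of the block
has a larger mean.

\item[2.]
Let $z \in \mbox{} ]0, \infty[^5$ and suppose that $P^{1+\beta} = z_n$ in
period $n$.
Consider the strategy that equals
$\bigl( z_0 \vee z_n^{(j)} \bigr)^{1 / (1 - \alpha_j)}$ in period $n$.
In the notation of Lemma~\ref{lem:suff},
\[
\phi_t = \alpha_j \biggl( \frac{z_n}{z_0 \vee z_n^{(j)}} - 1 \biggr)
\quad \text{for } t \in [t_{n-1}, t_n[ .
\]
The integral of $e^{-r_j t} \phi_t$ is at most 0 over every terminal
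segment of a block, including the block itself.
It is 0 over every block on which $z^{(j)} > z_0$.
Moreover, $s \mapsto \int_s^\infty e^{-r_j t} \phi_t \, \di t$ is monotone
within each period.
This function is therefore at most 0 everywhere, and it vanishes
whenever the strategy invests.
By Lemma~\ref{lem:suff}, the strategy is optimal for type $j$.

With $a_j = \alpha_j / (1 - \alpha_j)$, define the continuous map $\Theta$
on $]0, \infty[^5$ by
\[
\Theta_n (z) = z_n \biggl( \frac{1}{3} \sum_{j=1}^3
\bigl( z_0 \vee z_n^{(j)} \bigr)^{a_j} \biggr)^\gamma .
\]
In view of (\ref{S}) and (\ref{iso}), $z$ gives a competitive equilibrium
for the demand that equals $(1+\beta) \Theta_n^{1/\gamma} (z)$ in period
$n$.
It remains to choose the constants so that $\Theta$ is not injective.

\item[3.]
Let $v = (2, -3, 1, 3, 0)$ and $r_2 = \ln 4$, so that
$w_2 (3) = \frac{3}{64}$.
As $\eta \downarrow 0$, the $w_2$-means of $v$ over $\{ n, \ldots, 5 \}$,
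$n = 1, \ldots, 5$, tend to
\[
\tfrac{63}{64} , \quad -\tfrac{33}{16} , \quad \tfrac{3}{4} , \quad
0 , \quad 0 .
\]
We fix $\eta$ so small that the first mean is strictly the largest.
Then $v^{(2)}$ is a positive constant.

As $r_1 \uparrow \infty$, the $w_1$-mean of $v$ over any set of consecutive
indices tends to the first entry in that set.
For large $r_1$, the blocks of $v^{(1)}$ are thus $\{1,2,3\}$ and
$\{4,5\}$, with values close to 2 and 3.

As $r_3 \downarrow 0$, the $w_3$-mean of $v$ over $\{1,2\}$ tends to
$-\frac{1}{2} > v_2$.
The mean over $\{4,5\}$ exceeds $v_5 = 0$ and tends to $0 < v_3$.
For small $r_3$, the blocks of $v^{(3)}$ are thus $\{1,2\}$, with a value
below $-\frac{1}{4}$, and $\{3,4,5\}$, with a positive value.

\item[4.]
All of the inequalities that determine these blocks are strict.
Let $\one = (1,1,1,1,1)$ and $\mathbf{e} = (0,0,1,1,1)$.
In a neighbourhood of $\one + \varepsilon v$, the map
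$z \mapsto z_0 \vee z^{(j)}$ is therefore affine.
We denote its linear part by $\Pi_j$.
Then $\Pi_1$ replaces a vector by its $w_1$-means over $\{1,2,3\}$ and
$\{4,5\}$, while
\[
\Pi_2 z = \mu_2 (z) \one \quad \text{and} \quad
\Pi_3 z = \mu_3 (z) \mathbf{e} .
\]
Here, $\mu_2$ is the $w_2$-mean over all indices and $\mu_3$ is the
$w_3$-mean over $\{3,4,5\}$.
As $\varepsilon \downarrow 0$, the Jacobian matrix of $\Theta$ at
$\one + \varepsilon v$ tends to
\[
A = \mathrm{Id} + b_1 \Pi_1 + b_2 \Pi_2 + b_3 \Pi_3 , \quad
\text{where } b_j = \gamma a_j / 3 .
\]
By choosing $\alpha_j$, we can give $b_j$ any strictly positive value.

\item[5.]
Since $\Pi_1$ is a projection of rank two, $\mathrm{Id} + b_1 \Pi_1$ has
determinant $(1 + b_1)^2$ and inverse $\mathrm{Id} - \nu \Pi_1$, where
$\nu = b_1 / (1 + b_1)$.
This inverse maps $\one$ to $(1 - \nu) \one$, and it maps $\mathbf{e}$ to
\[
y = \mathbf{e} - \nu (p, p, p, 1, 1) , \quad \text{where }
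p = \frac{w_1 (3)}{w_1 (1) + w_1 (2) + w_1 (3)} .
\]
The determinant formula for a perturbation of rank two gives
\[
\frac{\det A}{(1 + b_1)^2} = 1 + b_2 (1 - \nu) + b_3 \mu_3 (y)
+ b_2 b_3 (1 - \nu) \bigl( \mu_3 (y) - \mu_2 (y) \bigr) .
\]
As $r_1, b_1 \uparrow \infty$ and $r_3 \downarrow 0$, we have
$y \rightarrow (0,0,1,0,0)$ and
$\mu_3 (y) - \mu_2 (y) \rightarrow -\frac{3}{64}$.
We fix $r_1$, $b_1$ and $r_3$ so that this difference is negative and the
conclusions of Step~3 hold.
We then take $b_2 = b_3$ so large that $\det A < 0$, and finally
$\varepsilon$ so small that the Jacobian determinant of $\Theta$ at
$\one + \varepsilon v$ is negative.

\item[6.]
On $]0, z_0[^5$, the map $\Theta$ is multiplication by a positive
constant, so its Jacobian determinant is positive there.
A continuous injective map from a connected open subset of $\bbr^5$ into
$\bbr^5$ has the same local degree at all points (see Fonseca and
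Gangbo~\cite[Chapter~3]{FG95}).
Near a point where the map is $C^1$ with non-zero Jacobian determinant,
this degree is the sign of the determinant.
Hence, $\Theta$ is not injective.
\mbox{}\hfill$\Box$
\end{description}

\end{document}
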